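\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\C{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\uu{\mathfrak{u}}
\newcommand\ab{\mathrm{ab}}
\newcommand\cyc{\mathrm{cyc}}
\newcommand\tors{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Art}{Art}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
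\newtheorem{conjecture}[theorem]{Conjecture}

\title[Uniform bounds for adelic Galois images]{Uniform bounds for the adelic Galois images of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the 1980s, Serre showed that the adelic Galois image of any abelian variety over a number field contains a fixed power of every homothety, and he gave optimal lower bounds for the degrees of its torsion points. His constants depend on the variety. Assuming the weak Bombieri--Lang conjecture, of which a proof has recently been announced, we show that they depend only on the dimension and on the degree of the field. More precisely, the adelic image contains a uniform power of the whole connected center of the Mumford--Tate group. If there is no CM factor, a torsion point of order $N$ has degree $\gg N^{2-\varepsilon}$ even over the maximal abelian extension. We also obtain uniform versions of the finiteness theorems of Ribet and Zarhin. No case of the Mumford--Tate conjecture is assumed.
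\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $K$. The action of $\Gal(\overline K/K)$ on the torsion points of $A$ defines the \emph{adelic Galois representation}
\[
\rho_A\colon \Gal(\overline K/K)\longrightarrow \prod_p\Aut(T_pA)\cong\GL_{2g}(\widehat\Z).
\]
We write $G_A$ for its image. We write $K^{\ab}$ for the maximal abelian extension of $K$, and $K^{\cyc}$ for the extension generated by all roots of unity. We say that $A$ has \emph{no CM factor} if no simple factor of $A_{\overline K}$ has complex multiplication.

For a non-CM elliptic curve, $G_A$ is open in $\GL_2(\widehat\Z)$ by \cite{Ser72}. In higher dimension the size of $G_A$ is the subject of the Mumford--Tate conjecture. The following results hold in every dimension without that conjecture.

\begin{theorem}[Serre \cite{Ser86}, Zarhin \cite{Zar87}, Ribet \cite{Rib}]\label{t:classical}
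Let $A$ be an abelian variety over a number field $K$.
\begin{enumerate}
\item There is an integer $e\geq1$ such that $a^e\in G_A$ for all $a\in\widehat\Z^\times$.
\item If $A$ has no CM factor, then a point $x$ of order $N$ satisfies $[K(x):K]\gg_{A,K,\varepsilon}N^{2-\varepsilon}$, and $A(K^{\ab})_{\tors}$ is finite.
\item The group $A(K^{\cyc})_{\tors}$ is finite.
\end{enumerate}
\end{theorem}

The central question about such theorems is whether they are uniform. For elliptic curves over $\Q$, Zywina conjectured an explicit finite list of adelic indices. Finnerty, Genao, Mayle, and Rakvi \cite{FGMR} proved this conjecture for curves with a nontrivial rational cyclic isogeny. Turcas \cite{Tur} has since bounded the adelic index of every non-CM elliptic curve in terms of $[K:\Q]$ alone, under the following hypothesis.

\begin{conjecture}[Weak Bombieri--Lang]\label{c:BL}
If $Y$ is a smooth projective geometrically integral variety of general type and positive dimension over a number field $k$, then $Y(k)$ is not Zariski dense in $Y$.
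\end{conjecture}

In December 2026, Alp\"oge announced a proof of Conjecture \ref{c:BL}, together with an explicit bound in Serre's uniformity question; see \cite[\S1.4]{Tur}. We keep the conjecture as a hypothesis.

Less is known in higher dimension. Bogomolov \cite{Bog} showed that each $p$-adic image contains an open subgroup of the homotheties. Vasiu \cite{Vas} and Ullmo--Yafaev \cite{UY} identified the connected center of the $p$-adic monodromy group with that of the Mumford--Tate group. Wintenberger \cite{Win} and Zywina \cite{Zyw} obtained bounds depending only on $g$, but only for primes $p$ beyond a threshold that depends on $A$. Uniform bounds are known for varieties of CM type \cite{Lom}. A uniform version of part (1) of Theorem \ref{t:classical} already implies the uniform boundedness of $A(K)_{\tors}$.

In this article, we make all three parts of Theorem \ref{t:classical} uniform, and we strengthen the first two. Fix an embedding $K\subset\C$. Let $Z_A$ be the identity component of the center of the Mumford--Tate group $\MT(A)$. Let $Z_A(\widehat\Z)$ be the maximal compact subgroup of its group of finite adelic points; it contains the homotheties $\widehat\Z^\times$. Write $\omega(N)$ for the number of prime divisors of $N$.

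\begin{theorem}\label{t:main}
Assume Conjecture \ref{c:BL}. For all $g,d\geq1$ there is an integer $e=e(g,d)\geq 1$ such that the following holds for every abelian variety $A$ of dimension $g$ over a number field $K$ of degree at most $d$.
\begin{enumerate}
\item We have $z^e\in G_A$ for all $z\in Z_A(\widehat\Z)$. In particular, $a^e\in G_A$ for all $a\in\widehat\Z^\times$.
\item If $A$ has no CM factor, then every point $x\in A(\overline K)$ of order $N$ satisfies
\[
[K^{\ab}(x):K^{\ab}]\geq N^2/e^{\omega(N)}.
\]
\item We have $|A(K^{\cyc})_{\tors}|\leq e$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
Assume Conjecture \ref{c:BL}, and let $\varepsilon>0$. There is a constant $C=C(g,d,\varepsilon)$ such that, for $A/K$ as above and every finite extension $L/K$, the exponent of $A(L)_{\tors}$ is at most $C[L:K]^{1+\varepsilon}$. If $A$ has no CM factor, then the exponent of $A(LK^{\ab})_{\tors}$ is at most $C[L:K]^{1/2+\varepsilon}$. In particular, $|A(K^{\ab})_{\tors}|$ is then bounded in terms of $g$ and $d$.
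\end{corollary}

The exponents $1$ and $1/2$ are sharp, as one sees from CM and non-CM elliptic curves respectively. The hypothesis in part (2) cannot be dropped, because the torsion of a CM abelian variety is abelian over a field of definition of its endomorphisms.

Our results have three limitations. They are conditional on Conjecture \ref{c:BL}, and the constants are ineffective. They also fall short of a uniform bound for the index of $G_A$ in the adelic points of $\MT(A)$: we control the center of $G_A$ and the orbits of its commutator subgroup, but we do not identify that subgroup.

The proof is organized as follows. Section \ref{s:prelim} collects facts about orders and linear groups. Section \ref{s:disc} is preparatory, and it is the only place where Conjecture \ref{c:BL} is used. There we bound the discriminant of the ring spanned by $G_A$. As in \cite{Tur}, we count isogenous varieties on a fixed Siegel modular variety. We feed this count into the argument of Tate \cite{Tate} and Zarhin \cite{Zar85}. The passage from endomorphism rings to Galois algebras follows an idea of R\'emond \cite{Rem} and Orr--Skorobogatov--Zarhin \cite{OSZ}. In Sections \ref{s:large} and \ref{s:small}, we turn this bound on a ring into a statement about the group itself, first at large primes and then at small ones. In Section \ref{s:proof}, we combine the primes by the method of \cite{Ser13} and finish with class field theory.

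\section{Preliminaries}\label{s:prelim}

Throughout, $n=2g$. Unless other parameters are named, a quantity is \emph{bounded} if it is bounded above in terms of $g$ and $d$. For a profinite group $H$, we write $H'$ for its closed commutator subgroup and $H^{(m)}$ for the closed subgroup generated by its $m$th powers.

\subsection{Galois Representations}
Let $G_p\subseteq\Aut(T_pA)$ be the $p$-adic image, and put $V_p=T_pA\otimes\Q_p$. Let
\[
\OO_p=\Z_p[G_p]\subseteq\End(T_pA)\qquad\text{and}\qquad D_p=\OO_p\otimes\Q_p.
\]
By Faltings \cite{Fal}, the algebra $D_p$ is semisimple and $\End_K(A)\otimes\Z_p=\End_{G_p}(T_pA)$. Hence $D_p$ is the commutant of $\End_K(A)$ in $\End(V_p)$.

Over $K(A[15])$, the variety $A$ is everywhere semistable \cite[IX, 4.7]{SGA}, and all its geometric endomorphisms are defined \cite{Sil}.

\subsection{Orders}
Let $\OO$ be a $\Z_p$-order in a semisimple $\Q_p$-algebra. We write $\delta(\OO)$ for the power of $p$ that generates the discriminant of the form $\tr(xy)$, where $\tr$ is the trace of the regular representation.

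\begin{lemma}\label{l:orders}
\begin{enumerate}
\item If $\OO\subseteq\widetilde\OO$ are orders in the same algebra, then $\delta(\OO)=[\widetilde\OO:\OO]^2\delta(\widetilde\OO)$.
\item If $\delta(\OO)=1$, then $\OO\cong\prod_iM_{n_i}(O_i)$, with each $O_i$ the ring of integers of an unramified extension of $\Q_p$.
\item Fix $p$, $n$, and $\delta_0$. Up to isomorphism, there are finitely many pairs $(\OO,T)$ in which $\delta(\OO)\leq\delta_0$ and $T$ is a faithful $\OO$-lattice of $\Z_p$-rank $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In part (2), the radical of $\OO/p\OO$ lies in the kernel of the trace form, so it is zero. Thus $\OO/p\OO$ is a product of matrix algebras over finite fields, and this decomposition lifts by Hensel's lemma. For part (3), there are finitely many semisimple $\Q_p$-algebras of each dimension, and the maximal orders in each are conjugate. Now apply part (1) and the Jordan--Zassenhaus theorem \cite{Rei}.
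\end{proof}

\subsection{Linear Groups}
We use three results from the literature.

\begin{theorem}[Theorem 0.2, \cite{LP}]\label{t:LP}
There is an integer $J=J(n)$ such that every subgroup $\Delta\subseteq\GL_n(\F_p)$ has normal subgroups $\Delta_3\subseteq\Delta_2\subseteq\Delta_1$ with the following properties. We have $[\Delta:\Delta_1]\leq J$; the group $\Delta_1/\Delta_2$ is a possibly empty product of simple groups of Lie type in characteristic $p$; the group $\Delta_2/\Delta_3$ is abelian of order prime to $p$; and $\Delta_3$ is a $p$-group.
\end{theorem}

\begin{theorem}[\cite{Ser94}]\label{t:tensor}
If $V$ and $W$ are semisimple representations of a group over $\F_p$ and $\dim V+\dim W<p+2$, then $V\otimes W$ is semisimple.
\end{theorem}

\begin{theorem}[Chapters 3, 4, 6, and 9, \cite{DDMS}]\label{t:uniform}
Every closed subgroup of $\GL_n(\Z_p)$ has a normal uniform pro-$p$ subgroup $U\subseteq1+p^2M_n(\Z_p)$ whose index is bounded in terms of $n$ and $p$. The set $\uu=\log U$ is a Lie algebra over $\Z_p$, and for $X,Y\in p^k\uu$ we have
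\begin{equation}\label{e:BCH}
\log(\exp X\exp Y)\equiv X+Y\pmod{p^{2k}\uu}.
\end{equation}
\end{theorem}

\begin{lemma}\label{l:simple}
Let $p>\max(J,25920)$. A finite simple group of Lie type in characteristic $p$ is not a continuous quotient of a closed subgroup of $\prod_{\ell\neq p}\GL_n(\Z_\ell)$.
\end{lemma}

\begin{proof}
Otherwise it is a composition factor of a subgroup of $\GL_n(\F_\ell)$ for some $\ell\neq p$. Its order exceeds $J$, so by Theorem \ref{t:LP} it is also of Lie type in characteristic $\ell$. But a simple group of Lie type in two characteristics has order at most $25920$.
\end{proof}

\begin{lemma}\label{l:powers}
If $H\subseteq\GL_n(\Z_p)$ is closed, then $[H:H^{(m)}]$ is bounded in terms of $n$ and $m$, independently of $p$.
\end{lemma}

\begin{proof}
For the primes $p\mid m$, this follows from Theorem \ref{t:uniform}, since $H^{(m)}\supseteq\exp(m\uu)$. Suppose that $p\nmid m$. Then $H/H^{(m)}$ is a quotient of the reduction of $H$ modulo $p$, and its order is prime to $p$. Let $P$ be a minimal subgroup of that reduction surjecting onto $H/H^{(m)}$. The kernel of this surjection lies in the Frattini subgroup of $P$, so $p\nmid|P|$. Thus $P$ lifts to characteristic zero. By Jordan's theorem, it has an abelian subgroup of index bounded in terms of $n$, and this subgroup is generated by $n$ elements. Its image in $H/H^{(m)}$ has order at most $m^n$.
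\end{proof}

The next lemma is the source of the exponent $2$ in Theorem \ref{t:main}.

\begin{lemma}\label{l:two}
Let $k$ be a field of characteristic zero or greater than $n$, and let $\mathfrak s\subseteq M_n(k)$ be a Lie algebra. Suppose that on every nonzero $\mathfrak s$-stable subspace of $k^n$, the action of $\mathfrak s$ has trace zero and is not commutative. Then $\dim\mathfrak sv\geq2$ for every nonzero $v\in k^n$.
\end{lemma}

\begin{proof}
Clearly $\mathfrak sv\neq0$. Suppose that the annihilator $\mathfrak b$ of $v$ has codimension one. Choose $X\in\mathfrak s\setminus\mathfrak b$, and define $\alpha\colon\mathfrak b\to k$ by $[b,X]\equiv\alpha(b)X\pmod{\mathfrak b}$. By induction on $j$,
\[
bX^jv\in j\alpha(b)X^jv+\langle v,Xv,\dots,X^{j-1}v\rangle\qquad(b\in\mathfrak b).
\]
Hence $M=k[X]v$ is $\mathfrak s$-stable. Its dimension $m$ satisfies $2\leq m\leq n$, and the trace of $b$ on $M$ is $\alpha(b)m(m-1)/2$. So $\alpha=0$ and $\mathfrak b$ is an ideal. It follows that $\mathfrak b$ kills $M$. Thus $\mathfrak s$ acts commutatively on $M$, a contradiction.
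\end{proof}

\section{Discriminant Bounds}\label{s:disc}

From now on, we assume Conjecture \ref{c:BL}.

\subsection{Points on Siegel Modular Varieties}
Let $\mathcal A_b(m)$ be the moduli space over $\Q(\zeta_m)$ of principally polarized abelian varieties of dimension $b$ with symplectic level $m$ structure.

\begin{proposition}\label{p:count}
Let $m>12b$, and let $L$ be a number field containing $\zeta_m$. Then $|\mathcal A_b(m)(L)|$ is bounded in terms of $b$, $m$, and $[L:\Q]$.
\end{proposition}

\begin{proof}
By Brunebarbe \cite[Theorem 1.4]{Bru}, every positive-dimensional subvariety of $\mathcal A_b(m)_\C$ is of general type. For a variety with this property, Abramovich--Voloch \cite[Theorem 1.7]{AV}, combined with \cite{Abr}, deduce from Conjecture \ref{c:BL} a bound for the number of points over any extension of given degree. This deduction is written out for $\mathcal A_2(29)$ in \cite[Lemma 2.2]{Tur}, and it uses only the property just stated.
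\end{proof}

\subsection{Endomorphism Rings}
For an abelian variety $B/K$, let $\disc(B)$ be the absolute value of the discriminant of $\End_K(B)$ for the form $\tr(xy)$, where now the trace is taken on a Tate module of $B$. This is a positive integer.

\begin{proposition}\label{p:end}
If $B$ is a principally polarized abelian variety over a number field $K$, then $\disc(B)$ is bounded in terms of $\dim B$ and $[K:\Q]$.
\end{proposition}

\begin{proof}
In this proof, all bounds are in terms of $\dim B$ and $[K:\Q]$. Put $r=2\dim B$, let $m$ be the least prime greater than $12r^2$, and set $L=K(B[m])$. Let $R=\End_L(B)$ and $T=T_5B$. Write $\dagger$ for the Rosati involution. The norm $\|x\|=\tr(xx^\dagger)^{1/2}$ on $R$ satisfies $\|xy\|\leq\|x\|\|y\|$ and $|\tr(xy)|\leq\|x\|\|y\|$.

\emph{Constructing isogenous varieties.} Identify $T^r$ with $\End(T)$, so that $\Gal(\overline L/L)$ acts by left multiplication. The $5$-adic Tate module of $B^{2r}$ is then
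\[
\Lambda=\End(T)\otimes\Z_5^2.
\]
Its Weil form is the tensor product of the Weil form on $T^r$ and the standard symmetric form on $\Z_5^2$. Since $-1$ is a square in $\Z_5$, the latter has a basis $f_+,f_-$ of isotropic vectors. Let $W_1$ be the intersection of $\End(T)$ with the $\Q_5$-span of the image of $\Gal(\overline L/L)$. Then
\[
W=(W_1\otimes f_+)\oplus(W_1^\perp\otimes f_-)
\]
is a saturated Galois-stable Lagrangian submodule of $\Lambda$.

For $k\geq0$, the lattice $\Lambda_k=5^{-k}W+5^k\Lambda$ is Galois-stable and self-dual. It defines a principally polarized abelian variety $B_k/L$ of dimension $r^2$, with a quasi-isogeny to $B^{2r}$. This quasi-isogeny respects the polarizations and is an isomorphism on the $\ell$-adic Tate modules for $\ell\neq5$. Thus each $B_k$ gives a point of $\mathcal A_{r^2}(m)(L)$.

\emph{Finding small endomorphisms.} By Proposition \ref{p:count}, there are bounded integers $k<k'$ such that $B_k\cong B_{k'}$ as polarized varieties over $L$. So there is $u\in M_{2r}(R[1/5])$ with $uu^\dagger=1$ and $u\Lambda_k=\Lambda_{k'}$. Put $w=5^{k+k'}u$. From $5^k\Lambda\subseteq\Lambda_k\subseteq5^{-k}\Lambda$ we obtain
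\begin{equation}\label{e:w}
5^{2k}W\subseteq w\Lambda\subseteq W+5^{2k'}\Lambda.
\end{equation}
In particular, $w\in M_{2r}(R)$. Its entries have bounded norm, because $ww^\dagger=5^{2(k+k')}$.

Let $R_0$ be the $\Q$-algebra generated by these entries and their adjoints. It is stable under a positive involution, so it is semisimple. We claim that $R_0=R\otimes\Q$.

Let $C\supseteq W_1$ be the commutant of $R_0$ in $\End(T)$. An element $z\in C$ acts diagonally on $\Lambda=T^{2r}$ and commutes with $w$. By \eqref{e:w},
\[
5^{2k}zW\subseteq wz\Lambda\subseteq W+5^{2k'}\Lambda.
\]
As $W$ is saturated, this gives $zW\subseteq W+5\Lambda$. Applying this to $1\otimes f_+$ shows that $z\in W_1+5\End(T)$. Hence $C=W_1+5C$, and $C=W_1$ by Nakayama's lemma. Since $R$ commutes with $W_1$, the double centralizer theorem gives $R\subseteq R_0\otimes\Q_5$. This proves the claim.

\emph{Conclusion.} The words of length at most $r^2$ in the generators of $R_0$ span $R\otimes\Q$, and they have bounded norm. The group $\Gal(L/K)$ acts on $R$ by isometries. Summing over this group, we find elements $x_i\in\End_K(B)$ of bounded norm that form a basis of $\End_K(B)\otimes\Q$. Finally, $\disc(B)$ divides the bounded nonzero integer $|\det(\tr(x_ix_j))|$.
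\end{proof}

\subsection{Galois Algebras}

\begin{corollary}\label{c:disc}
The product $\prod_p\delta(\OO_p)$ is bounded. Moreover, if $H\subseteq G_p$ is an open subgroup of index at most $I$, then $\delta(\Z_p[H])$ is bounded in terms of $g$, $d$, and $I$.
\end{corollary}

\begin{proof}
Let $\mathcal P$ be a finite set of primes. By semisimplicity, $D_p$ is a direct summand of the Galois module $\End(V_p)\cong V_p^n$, where Galois acts by left multiplication. So there is an abelian variety $A_1$, isogenous to $A^n$ over $K$, such that $\OO_p$ is a direct summand of $T_pA_1$ for all $p\in\mathcal P$. By Zarhin's trick \cite{Zar85}, $B=(A_1\times A_1^\vee)^4$ has a principal polarization over $K$.

For $p\in\mathcal P$, the ring $R_p=\End_K(B)\otimes\Z_p$ contains a projector $\pi$ from $T_pB$ onto $\OO_p$. The subring $\pi R_p\pi\cong\OO_p^{\mathrm{op}}$ is an orthogonal direct summand of $R_p$ for the trace form, and the trace restricts on it to the regular trace. Hence $\prod_{p\in\mathcal P}\delta(\OO_p)$ divides $\disc(B)$, which is bounded by Proposition \ref{p:end}. This proves the first assertion. The second follows by applying the first over the fixed field of $H$.
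\end{proof}

\section{Handling the Large Primes}\label{s:large}

\subsection{Strategy and Notation}
It suffices to prove Theorem \ref{t:main} after replacing $K$ by $K(A[15])$, an extension of bounded degree. We therefore assume from now on that $A$ is semistable and that all its endomorphisms are defined over $K$. By Faltings's theorem, every open subgroup of $G_p$ then spans $D_p$ over $\Q_p$.

Let $F$ be the center of $\End(A)\otimes\Q$. The center of $D_p$ is $F\otimes\Q_p$. Let $\Nrd\colon D_p^\times\to(F\otimes\Q_p)^\times$ be the reduced norm, and let $D_p^0$ be the kernel of the reduced trace $D_p\to F\otimes\Q_p$. Let $C_p$ be the unit group of the center of $\OO_p$, and put
\[
\Gamma_p=G_pC_p\qquad\text{and}\qquad\Gamma_p^1=\{\gamma\in\Gamma_p:\Nrd\gamma=1\}.
\]

\begin{lemma}\label{l:noCM}
If $A$ has no CM factor, then $D_p$ has no commutative simple factor.
\end{lemma}

\begin{proof}
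Let $A_i$ be a simple factor of $A$ whose endomorphism algebra has center $F_i$ and dimension $t_i^2$ over $F_i$. The corresponding simple factors of $D_p$ have degree $2\dim A_i/(t_i[F_i:\Q])$ over their centers. If this equals $1$, then $\End(A_i)\otimes\Q$ contains a field of degree $2\dim A_i$, so $A_i$ has CM.
\end{proof}

This section and the next prove the following local statement.

\begin{proposition}\label{p:local}
There are bounded positive integers $p_0\geq\max(J,25920)$, $c_0$, and $c_1$, and a closed subgroup $S_p\subseteq G_p$ for each prime $p$, with the following properties.
\begin{enumerate}
\item For every $\gamma\in\Gamma_p^1$, we have $\gamma^{c_1}\in S_p$.
\item If $A$ has no CM factor, then the $S_p$-orbit of any point of order $p^k$ has at least $p^{2k}/c_1$ elements.
\item If $p>p_0$, then $S_p=S_p'$, every finite simple quotient of $S_p$ is of Lie type in characteristic $p$, and $S_p\supseteq(G_p^{(c_0)})'$.
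\item If $p\leq p_0$, then $G_p^{(c_0)}$ is a pro-$p$ group and $S_p=(G_p^{(c_0)})'$.
\end{enumerate}
\end{proposition}

By Corollary \ref{c:disc}, we may choose a bounded $p_0\geq\max(8n,J,25920)$ such that $\delta(\Z_p[H])=1$ whenever $p>p_0$ and $H\subseteq G_p$ is open of index at most $\max(J,n!)$. By Lemma \ref{l:orders}(1), every such $H$ spans $\OO_p$. We set
\[
c_0=J!\prod_{p\leq p_0}|\GL_n(\F_p)|.
\]
For the rest of this section, fix $p>p_0$ and write $\OO=\OO_p$ and $T=T_pA$. By Lemma \ref{l:orders}(2), the algebra $\overline\OO=\OO/p\OO$ is semisimple and acts faithfully on $T/pT$.

\subsection{The Image Modulo $p$}
Let $\Delta\subseteq\overline\OO^\times$ be the image of $G_p$, and let $\Delta_1,\Delta_2,\Delta_3$ be as in Theorem \ref{t:LP}. The normal $p$-subgroup $\Delta_3$ acts trivially on the semisimple module $T/pT$, so it is trivial. The group $\Delta$ permutes the at most $n$ characters of $\Delta_2$ occurring in $T\otimes\overline\F_p$. Hence the centralizer of $\Delta_2$ has index at most $n!$, and so it spans $\overline\OO$. Thus $\Delta_2$ is central in $\overline\OO$.

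Let $\Delta_0$ be the intersection of $\Delta$ with the center of $\overline\OO$; its order is prime to $p$. Replace $\Delta_1$ by $\Delta_0\Delta_1$. Then $\Delta_1$ is normal of index at most $J$, and $\Delta_1/\Delta_0$ is a product of simple groups of Lie type in characteristic $p$.

Put $\Sigma=\Delta_1'$. Then $\Delta_1=\Delta_0\Sigma$, so $\Sigma$ is perfect. The normal subgroup of $\Sigma$ generated by its unipotent elements surjects onto $\Delta_1/\Delta_0$, so the quotient of $\Sigma$ by this subgroup is abelian. Therefore $\Sigma$ is generated by unipotent elements.

Let $H_1\subseteq G_p$ be the inverse image of $\Delta_1$, and define
\[
S_p=H_1'.
\]
This is a subgroup of $\Gamma_p^1$ whose reduction is $\Sigma$. It contains $(G_p^{(c_0)})'$, because $J!$ divides $c_0$.

\subsection{Elements of Norm One}
We now prove parts (1) and (3) of Proposition \ref{p:local} for $p>p_0$. Let $\overline\OO^0\subseteq\overline\OO$ be the kernel of the reduced trace. Since $\Delta_1$ spans $\overline\OO$, it acts semisimply on $T/pT$. By Theorem \ref{t:tensor}, it also acts semisimply on $\overline\OO^0$ by conjugation. An invariant element is central of reduced trace zero, so it vanishes because $p>n$. As $\Delta_0$ acts trivially, every $\Sigma$-submodule $M\subseteq\overline\OO^0$ satisfies
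\begin{equation}\label{e:coinv}
M=\sum_{\sigma\in\Sigma}(\sigma-1)M.
\end{equation}

For $j\geq1$, put $Y_j=\Gamma_p^1\cap(1+p^j\OO)$. The map $1+p^jX\mapsto X$ identifies $Y_j/Y_{j+1}$ with a $\Sigma$-submodule of $\overline\OO^0$. By \eqref{e:coinv} and successive approximation, $Y_1$ is topologically generated by the commutators $[s,y]$ with $s\in S_p$ and $y\in Y_1$.

Any $y\in Y_1$ has the form $hz$ with $h\in G_p$ and $z\in C_p$. The reduction of $h$ is then central, so $h\in H_1$ and $[s,y]=[s,h]\in S_p$. Hence $Y_1\subseteq S_p$, and consequently $Y_1\subseteq S_p'$. So $S_p$ is an extension of the perfect group $\Sigma$ by the pro-$p$ group $Y_1$, and $S_p=S_p'$. A finite simple quotient of $S_p$ is nonabelian, so it is a quotient of $\Delta_1/\Delta_0$. This proves part (3).

Let $\gamma\in\Gamma_p^1$. The reduction of $\gamma^{J!}$ has the form $z\sigma$ with $z$ central and $\sigma\in\Sigma$. Since $z$ has reduced norm $1$, we have $z^{n!}=1$. Thus $\gamma^{J!n!}\in S_pY_1=S_p$, which proves part (1).

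\subsection{Orbits}
We now prove part (2) for $p>p_0$. Assume that $A$ has no CM factor. The $\Sigma$-invariants in $T/pT$ form an $\OO$-submodule on which $\Delta_1$, and hence $\OO$, acts commutatively. By Lemma \ref{l:noCM}, this submodule is zero.

Following Nori \cite{Nori}, let $\mathfrak s\subseteq\overline\OO$ be the $\F_p$-span of the elements $\log u$, for $u\in\Sigma$ unipotent. It is stable under conjugation by $u^t=\exp(t\log u)$, which is polynomial in $t$ of degree at most $2n-2<p-1$. Hence $\mathfrak s$ is a Lie algebra. It is spanned by nilpotent elements, so it has trace zero on each stable subspace. If it acted commutatively on a nonzero stable subspace, then it would kill a nonzero vector, and $\Sigma$ would fix that vector. So Lemma \ref{l:two} applies to $\mathfrak s$.

Let $v\in T\setminus pT$ have reduction $\bar v$. Choose unipotent $u_1,u_2\in\Sigma$ such that $X_1\bar v$ and $X_2\bar v$ are linearly independent, where $X_i=\log u_i$. Compose the map
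\[
(t_1,t_2)\longmapsto\exp(t_1X_1)\exp(t_2X_2)\bar v
\]
with a suitable linear projection. We obtain a polynomial map $\F_p^2\to\F_p^2$ of degree at most $2n$ whose Jacobian determinant is nonzero at the origin. This determinant is nonzero at $p^2-4np\geq p^2/2$ points or more. By B\'ezout's theorem, each fiber contains at most $4n^2$ of these points. Hence $|\Sigma\bar v|\geq p^2/(8n^2)$.

Next, lift $u_i$ to $\tilde u_i\in S_p$, and lift $X_i$ to a nilpotent element $\widetilde X_i\in\OO$. Write $\tilde u_i=\exp(\widetilde X_i)(1+pB_i)$ with $B_i\in\OO$. Then
\[
\tilde u_i^{\,p}\equiv\exp(p\widetilde X_i)\Bigl(1+p\sum_{t=0}^{p-1}u_i^{-t}B_iu_i^t\Bigr)\equiv1+pX_i\pmod{p^2},
\]
because a polynomial of degree less than $p-1$ sums to zero over $\F_p$. It follows that $\tilde u_i^{\,p^j}\equiv1+p^jX_i\pmod{p^{j+1}}$ for all $j\geq1$. So the $S_p$-orbit of $v$ modulo $p^{j+1}$ is at least $p^2$ times as large as its orbit modulo $p^j$. The orbit modulo $p^k$ therefore has at least $p^{2k}/(8n^2)$ elements.

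This completes the proof of Proposition \ref{p:local} for $p>p_0$.

\section{Handling the Small Primes}\label{s:small}

\subsection{A Compact Family of Generators}
Fix $p\leq p_0$, and write $T=T_pA$. The group $H=G_p^{(c_0)}$ is pro-$p$ by the choice of $c_0$, and it has bounded index in $G_p$ by Lemma \ref{l:powers}. We define $S_p=H'$, so that part (4) of Proposition \ref{p:local} holds. Since $C_p$ is central, we also have $S_p=(HC_p)'$.

Apply Theorem \ref{t:uniform} to $HC_p$, obtaining $U$ and $\uu$. The group $U$ has bounded index in $\Gamma_p$. Put
\[
\uu^0=\uu\cap D_p^0=\log(U\cap\Gamma_p^1).
\]
By Corollary \ref{c:disc}, the order $\OO=\Z_p[U\cap G_p]$ in $D_p$ has bounded discriminant. By Lemma \ref{l:orders}(3), the pair $(\OO,T)$ lies in a finite list that depends only on $g$ and $d$. We may therefore regard this pair as fixed.

Let $\mathcal B$ be the set of ordered $\Z_p$-bases $h=(h_i)$ of $\OO$ whose members lie in $1+p^2\End(T)$. This is a compact set that depends only on $(\OO,T)$. By Nakayama's lemma, some element of $\mathcal B$ has all its members in $U$.

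\subsection{Elements of Norm One}

\begin{lemma}\label{l:tau}
There are a bounded integer $c\geq0$ and finitely many $g_j\in U$ and $m_j\in\Z_p$ such that
\[
\sum_jm_j(g_jXg_j^{-1}-X)=p^cX\qquad\text{for all }X\in D_p^0.
\]
\end{lemma}

\begin{proof}
Let $h\in\mathcal B$ be arbitrary. The group generated by the $h_i$ spans $D_p$. So it acts semisimply on $V_p$, and its Zariski closure is reductive. Its action on $D_p^0$ by conjugation is therefore semisimple, and it has no nonzero invariants. It follows that some element of the augmentation ideal of its group algebra over $\Q_p$ acts as the identity on $D_p^0$. Approximating the coefficients and clearing denominators, we find words $w_j$ and integers $a_j$ such that
\[
\tau(h)=\sum_ja_j(w_j(h)-1)
\]
acts invertibly on $D_p^0$.

With the words and coefficients held fixed, the valuation of $\det\tau$ is constant near $h$. Since $\mathcal B$ is compact, we can choose $\tau$ for each $h$ so that this valuation is bounded. Now take $h$ with members in $U$. The operator $\tau(h)$ preserves the lattice $\OO\cap D_p^0$. By the Cayley--Hamilton theorem, the scalar $\det\tau(h)$ is a polynomial in $\tau(h)$ over $\Z_p$ without constant term. This gives the required identity.
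\end{proof}

\begin{lemma}\label{l:exp}
With $c$ as in Lemma \ref{l:tau}, we have $\exp(p^{2c+1}\uu^0)\subseteq S_p$.
\end{lemma}

\begin{proof}
Let $X\in p^k\uu^0$ with $k>c$. The element
\[
s=\prod_j\bigl(g_j\exp(X)g_j^{-1}\exp(-X)\bigr)^{m_j}
\]
lies in $U'\subseteq S_p$. By \eqref{e:BCH} and Lemma \ref{l:tau}, we have $\log s\equiv p^cX\pmod{p^{2k}\uu}$. Applying \eqref{e:BCH} again gives $\exp(p^cX)s^{-1}=\exp(Y)$ with $Y\in p^{2k}\uu$. This element has reduced norm $1$, so $Y\in p^{2k}\uu^0$. Hence $Y=p^cX_1$ with $X_1\in p^{k+1}\uu^0$.

Repeating the argument, we obtain a sequence $X_i\to0$ with $\exp(p^cX)\in\exp(p^cX_i)S_p$ for all $i$. Since $S_p$ is closed, it contains $\exp(p^cX)$.
\end{proof}

A bounded power of any $\gamma\in\Gamma_p^1$ lies in $U\cap\Gamma_p^1=\exp(\uu^0)$. Thus Lemma \ref{l:exp} proves part (1) of Proposition \ref{p:local}.

\subsection{Orbits}
Assume that $A$ has no CM factor. For $h\in\mathcal B$, let $\mathfrak l$ be the Lie algebra over $\Q_p$ generated by the elements $\log h_i$. It generates $D_p$ as a unital associative algebra. So $\mathfrak l$ is reductive, and $\mathfrak s=[\mathfrak l,\mathfrak l]$ is semisimple. The vectors killed by $\mathfrak s$ form a submodule of $V_p$ on which $D_p$ acts commutatively, and this submodule is zero by Lemma \ref{l:noCM}. Hence Lemma \ref{l:two} applies to $\mathfrak s$.

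For each $v\in T\setminus pT$, there are therefore iterated brackets $Y_1,Y_2$ of the $\log h_i$, of length at least two, with $Y_1v\wedge Y_2v\neq0$. The set $\mathcal B\times(T\setminus pT)$ is compact. So there is a bounded $c'$ such that these brackets can always be chosen with
\begin{equation}\label{e:wedge}
Y_1v\wedge Y_2v\notin p^{c'}\textstyle\bigwedge^2T.
\end{equation}

Take $h$ with members in $U$, so that $Y_1,Y_2\in\uu^0$. Let $a=\max(2c+1,c')$. By Lemma \ref{l:exp}, the vectors
\[
\varphi(t)=\exp(t_1Y_1+t_2Y_2)v,\qquad t=(t_1,t_2)\in(p^a\Z_p)^2,
\]
lie in $S_pv$. Give $V_p$ the norm whose unit ball is $T$. By \eqref{e:wedge}, for $t\neq t'$ the linear term of $\varphi(t)-\varphi(t')$ has norm greater than $p^{-c'}|t-t'|$. The higher terms have norm at most $p^{-a}|t-t'|$, since $Y_i\in p^2\End(T)$. Thus $\varphi(t)\equiv\varphi(t')\pmod{p^k}$ forces $|t-t'|\leq p^{c'-k}$. The $S_p$-orbit of $v$ modulo $p^k$ therefore has at least $p^{2(k-a-c')}$ elements.

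This proves part (2). Taking for $c_1$ a common multiple of the bounded constants obtained above completes the proof of Proposition \ref{p:local}.

\section{Proof of the Main Theorem}\label{s:proof}

\subsection{A Product Inside the Adelic Image}

\begin{proposition}\label{p:product}
We have $\prod_pS_p\subseteq G_A'$.
\end{proposition}

\begin{proof}
Let $p>p_0$. Let $N_p\subseteq G_p$ be the normal subgroup formed by the elements of $G_A$ that are trivial at every prime other than $p$. By Goursat's lemma, $G_p/N_p$ is a quotient of a closed subgroup of $\prod_{\ell\neq p}G_\ell$. If $S_p\not\subseteq N_p$, then $S_p/(S_p\cap N_p)$ has a finite simple quotient. This contradicts Proposition \ref{p:local}(3) and Lemma \ref{l:simple}. So $S_p\subseteq G_A$, and $S_p=S_p'\subseteq G_A'$. As $G_A'$ is closed, it contains $\prod_{p>p_0}S_p$.

For $p\leq p_0$, the groups $G_p^{(c_0)}$ are pro-$p$ for distinct primes $p$, so $G_A^{(c_0)}$ surjects onto their product. Hence $(G_A^{(c_0)})'$ surjects onto $\prod_{p\leq p_0}S_p$. By Proposition \ref{p:local}(3), its components at the primes $p>p_0$ lie in $S_p$, and they can be cancelled by the previous paragraph.
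\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
The image of $\Gal(\overline K/K^{\ab})$ under $\rho_A$ is $G_A'$, which contains $\prod_pS_p$. The orbit of $x$ under this product is the product of the orbits of its primary components. By Proposition \ref{p:local}(2), it has at least $N^2/c_1^{\omega(N)}$ elements.
\end{proof}

\subsection{The Center}
Let $\mathbb T_K$ and $\mathbb T_F$ be the tori over $\Q$ with rational points $K^\times$ and $F^\times$. The center of $\MT(A)$ acts through endomorphisms of $A$ and commutes with all of them, so $Z_A\subseteq\mathbb T_F$. Write $\det_F$ for the determinant of an $F$-linear map, and define
\[
\Phi\colon\mathbb T_K\longrightarrow\mathbb T_F,\qquad\Phi(y)={\det}_F(y\mid\Lie A).
\]
We normalize the Artin map so that uniformizers correspond to geometric Frobenius elements.

\begin{lemma}\label{l:cft}
Let $y\in(O_K\otimes\widehat\Z)^\times$, and let $\sigma\in\Gal(\overline K/K)$ lift $\Art(y)$. Then $\det_F\rho_A(\sigma)=\Phi(y)$.
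\end{lemma}

\begin{proof}
Fix a prime $p$ and a homomorphism $\iota\colon F\to\overline\Q_p$. Let $\psi$ be the $\iota$-component of the character $\det_F(V_p)$. Since $A$ is semistable, inertia acts unipotently at the places not above $p$, so $\psi$ is unramified there. At a place $v\mid p$, the representation $V_p$ is semistable \cite{CI}, so the character $\psi$ is crystalline.

A crystalline character is given on the units of $K_v$ by $y\mapsto\prod_\tau\tau(y)^{m_\tau}$, where $\tau$ runs over the embeddings $K_v\to\overline\Q_p$ and the $m_\tau$ are the Hodge--Tate weights \cite[Appendix B]{Con}. By the Hodge--Tate decomposition of $V_p$, the weight $m_\tau$ is the dimension of the $(\iota,\tau)$-eigenspace of $\Lie A\otimes_\Q\overline\Q_p$. The product over all $v\mid p$ is thus the $\iota$-component of $\Phi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
The cocharacter group of $\mathbb T_K$ has a basis indexed by the embeddings $K\to\C$, and Galois permutes this basis transitively. The map $\Phi$ sends the element indexed by our chosen embedding to $\det_F\circ\mu$, where $\mu$ is the Hodge cocharacter. Since $\MT(A)$ is the smallest group over $\Q$ through which $\mu$ factors, we have
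\[
\Phi(\mathbb T_K)={\det}_F(\MT(A))\supseteq{\det}_F(Z_A).
\]
On cocharacters, $\Phi$ is given by a matrix of bounded size with entries between $0$ and $g$, and Galois acts on both sides by permutations. There are boundedly many such configurations. So there are a bounded integer $c\geq1$ and a homomorphism $\Psi\colon\Phi(\mathbb T_K)\to\mathbb T_K$ over $\Q$ such that $\Phi\circ\Psi$ is the $c$th power map.

Let $z\in Z_A(\widehat\Z)$. The element $y=\Psi(\det_Fz)$ lies in a compact subgroup, so it lies in $(O_K\otimes\widehat\Z)^\times$. By Lemma \ref{l:cft}, there is $\gamma\in G_A$ with $\det_F(\gamma z^{-c})=1$.

Let $O_F$ be the maximal order of $F$, and put $\delta=\prod_p\delta(\OO_p)$, which is bounded by Corollary \ref{c:disc}. Lemma \ref{l:orders}(1), applied to $\OO_p\subseteq O_F\OO_p$, gives $\delta O_F\subseteq\OO_p$ for all $p$. Hence $z^{b}\in\prod_pC_p$, where $b=|(O_F/\delta O_F)^\times|$ is bounded. On each simple factor of $D_p$, the map $\det_F$ is a power of $\Nrd$ with exponent at most $n$. Therefore
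\[
(\gamma z^{-c})^{b\,n!}\in\prod_p\Gamma_p^1.
\]
By Propositions \ref{p:local}(1) and \ref{p:product}, the $c_1$th power of this element lies in $G_A$. Since $z$ commutes with $\gamma$, we conclude that $z^{c\,b\,c_1n!}\in G_A$. This exponent is bounded, so it divides an integer that depends only on $g$ and $d$.
\end{proof}

\subsection{Cyclotomic Torsion}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
Let $e$ be as in part (1), and let $\chi=(\chi_p)$ be the cyclotomic character. Let $x\in A(K^{\cyc})$ have order $p^k>1$. It suffices to show that $p^k$ is bounded.

For $\sigma\in\Gal(\overline K/K)$, part (1) provides $\sigma_1$ with $\rho_A(\sigma_1)=\chi(\sigma)^e$. The Weil pairing gives $\chi(\sigma_1)=\chi(\sigma)^{2e}$. So $\sigma_1$ and $\sigma^{2e}$ agree on $K^{\cyc}$, and
\[
\sigma^{2e}x=\chi_p(\sigma)^ex.
\]
Let $H=G_p^{(2e)}$ and $\OO=\Z_p[H]$. By Lemma \ref{l:powers} and Corollary \ref{c:disc}, $\delta(\OO)$ is bounded. The displayed formula shows that $\OO$ acts on $x$ through a ring homomorphism $\psi\colon\OO\to\Z/p^k\Z$, and that $\psi(h)^2=\chi_p(h)$ for $h\in H$. Here we view $\chi_p$ as the multiplier of the Weil form of a polarization. The adjoint for that form is $h^\dagger=\chi_p(h)h^{-1}$. It preserves $\OO$, and $\psi\circ\dagger=\psi$.

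On the other hand, no $\Z_p$-algebra homomorphism $\tilde\psi\colon\OO\to\Z_p$ satisfies $\tilde\psi\circ\dagger=\tilde\psi$. Such a map would give a character occurring in $V_p$, over a finite extension of $K$, whose square is $\chi_p$. Its Hodge--Tate weights would equal $1/2$.

If $\delta(\OO)=1$, then Lemma \ref{l:orders}(2) shows that $\psi\bmod p$ has a unique lift $\tilde\psi$. By uniqueness, this lift is fixed by $\dagger$, which is impossible. So $p$ divides $\delta(\OO)$ and is bounded. By Lemma \ref{l:orders}(3), $\OO$ lies in a finite list that depends only on $g$ and $d$.

Each order in the list has finitely many homomorphisms to $\Z_p$. Choose $j\geq1$ so that these are distinct modulo $p^j$. By compactness, there is $k_0\geq j$ such that every homomorphism $\OO\to\Z/p^{k_0}\Z$ agrees modulo $p^j$ with a homomorphism to $\Z_p$. If $k\geq k_0$, then $\psi\bmod p^j$ has a unique lift, which is again fixed by $\dagger$. Hence $k<k_0$, and $p^k$ is bounded.
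\end{proof}

Replacing $e$ by a common multiple of the constants in the three parts completes the proof of Theorem \ref{t:main}.

\begin{proof}[Proof of Corollary \ref{c:main}]
Let $x$ have order $N$. By Theorem \ref{t:main}(1), the degree $[K(x):K]$ is at least the number of $e$th powers in $(\Z/N\Z)^\times$. This number is at least $|(\Z/N\Z)^\times|/(2e^{\omega(N)})$, which is $\gg_{e,\varepsilon}N^{1-\varepsilon}$. If $A$ has no CM factor and $x\in A(LK^{\ab})$, then Theorem \ref{t:main}(2) gives
\[
[L:K]\geq[K^{\ab}(x):K^{\ab}]\geq N^2/e^{\omega(N)}\gg_{e,\varepsilon}N^{2-\varepsilon}.
\]
Both bounds on the exponent follow. The last assertion is the case $L=K$.
\end{proof}

\end{document}
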